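\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\TV}{TV}

\title{A Simple Adaptive Procedure Reaching Correlated Equilibria\\ in Day-to-Day Play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive procedures are known to lead to correlated equilibrium on average over time, but the play on any particular day may stay far from equilibrium. We show that one source of random signals, chosen without knowledge of the payoffs, removes this defect in every finite extensive-form game of perfect recall. Each player treats her signal as a meaningless label and runs a separate copy of a learning rule for each label. After a waiting period, the play on any given day is with high probability an $\eps$-correlated equilibrium, in both the normal-form and the forgiving sense, even conditional on the entire past. Every rule that can learn a stationary environment from any starting state works, including best response to recent observations. With counterfactual regret minimization, players observe only their own infosets and payoffs, and the waiting period is polynomial in the size of the game for each fixed $\eps$. With public signals it would be exponential. We also show that, for any source fixed before the game, the number of signals or of days must be exponential in $1/\sqrt{\eps}$, in games where time averages converge in polynomial time.
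\end{abstract}

\section{Introduction}

An equilibrium concept is more credible if unsophisticated players can arrive at it. For the correlated equilibrium of Aumann (1974), the standard evidence comes from Foster and Vohra (1997) and Hart and Mas-Colell (2000). They gave \emph{uncoupled} procedures, in which no player uses another's payoffs, whose empirical distribution of play approaches the set of correlated equilibria. For extensive-form games, Celli et al.\ (2020) did the same for extensive-form correlated equilibria. H.~Zhang (2022) and Morrill et al.\ (2021) did so for forgiving, or behavioral, correlated equilibria, which B.~H.~Zhang and Sandholm (2024) later computed centrally in polynomial time. Dagan et al.\ (2024) and Peng and Rubinstein (2024) reached normal-form correlated equilibria in polynomially many rounds for each fixed accuracy.

All of these learning results concern a time average. In Aumann's definition, players see signals and respond to them optimally. In the procedures above there are no signals, and play can cycle forever, so that an observant player could profitably deviate every day. Procedures whose \emph{day-to-day} play reaches equilibrium do exist (Foster and Young 2006; Germano and Lugosi 2007), but they search at random for a Nash equilibrium. Any uncoupled procedure with that target needs time exponential in the number of players, even at constant accuracy (Babichenko and Rubinstein 2017).

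H.~Zhang (2022) motivates his solution concept with players who coordinate on the weather. We ask whether this can really happen. Can a signal that has nothing to do with the game bring naive learners to equilibrium, quickly and in every game? Learning with exogenous signals has been studied through the stability of particular equilibria (Lenzo and Sarver 2006; Koch 2008) and in particular games (Cigler and Faltings 2013; Arifovic et al.\ 2019). Forges (1990) constructed payoff-independent mechanisms that implement equilibria, but not a way to learn them. We know of no earlier result of this kind covering all games.

The answer is yes. Each day nature draws a random word. Each player sees a prefix of random length, along with a private random tag. She keeps one copy of her learning rule per signal, in the spirit of Fudenberg and Levine (1999), and needs to know nothing about how the signals are related. Theorem~\ref{thm:main} shows that each late enough day is then played in approximate equilibrium. It covers every rule that copes with a stationary environment from any starting state (Section~\ref{sec:learners}). For rules with low external regret it gives a waiting time polynomial in the size of the game, with a degree that depends on the accuracy. Section~\ref{sec:limits} shows that private signals are necessary and that a fully polynomial bound is impossible. Day-to-day convergence with a fixed source of signals is therefore strictly harder than convergence on average.

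Several ingredients are borrowed. The telescoping sum over the levels of a tree comes from the swap regret algorithms of Dagan et al.\ (2024) and Peng and Rubinstein (2024). Their tree organizes time inside one algorithm, whereas ours is an information structure of which the learners are unaware. The use of a random scale, at which a bounded martingale barely moves, appears in Drucker (2013). Freezing part of a process over a window, and smoothing by a random number of steps, both have counterparts in the proof of Hart and Mas-Colell (2000). Leslie and Collins (2003) used unequal learning speeds to break cycles in special games.

\section{Notation}

We consider a finite extensive-form game of perfect recall with players $1,\dots,n$ and payoffs in $[0,1]$. A pure strategy $s_i\in S_i$ specifies an action at every infoset of player $i$. Chance is an additional player who draws her pure strategy from a fixed distribution, independently of everything else. Profiles $s$ and $s_{-i}\in S_{-i}$ include her draw. A \emph{sequence} of player $i$ is either empty or a pair $(I,a)$ of one of her infosets and an action there. Let $X$ and $m$ bound the number of sequences and of pure strategies of each player $1,\dots,n$. We can always take $\ln m\le X$.

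Let $u_i(s)$ be the payoff of player $i$. For an infoset $I$ of hers, let $u_I(s)$ be her payoff if she plays toward $I$ and follows $s_i$ from $I$ on, while the others follow $s_{-i}$. We set $u_I(s)=0$ if $s_{-i}$ makes $I$ unreachable. Let $\U_i$ consist of $u_i$ and all these counterfactual values, so that $|\U_i|\le X$.

Functions of pure strategies extend linearly to distributions. We write $[M]=\{1,\dots,M\}$, and $\TV$ for total variation distance. We use the following standard consequence of Hoeffding's lemma. If each of $A_1,\dots,A_m$ is an average of $\ell$ martingale differences, each conditionally confined to an interval of length $1$, then
\begin{equation}\label{eq:max}
\E\max_j A_j\le\sqrt{\ln m/(2\ell)}.
\end{equation}

\section{Correlating Signals in Day-to-Day Play}

\subsection{Equilibria of a Device}

A \emph{device} is a finitely supported distribution over signal profiles $\sigma=(\sigma_1,\dots,\sigma_n)$. A \emph{response profile} $x$ assigns a mixed strategy $x_i(\sigma_i)$ to every signal of every player. Given the signals, players randomize independently. Let $q(\sigma_i)$ be the resulting conditional law of $s_{-i}$ given $\sigma_i$.

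\begin{definition}[Equilibrium of a device]
For $u\in\U_i$, let
\[
\gap_u(x)=\E_{\sigma_i}\Big[\max_{s_i\in S_i}u(s_i,q(\sigma_i))-u(x_i(\sigma_i),q(\sigma_i))\Big].
\]
The profile $x$ is an \emph{$\eps$-equilibrium} if $\gap_u(x)\le\eps$ for every $i$ and every $u\in\U_i$.
\end{definition}

In words, a player who knew the device and everyone's responses could gain at most $\eps$ on average over her signals. This holds at the start of the game and, in counterfactual value, at each infoset, including those she could reach only by deviating.

\subsection{Correlated and Forgiving Correlated Equilibria}

Consider a distribution over pure profiles and the inequalities
\begin{equation}\label{eq:ce}
\E\big[u(\psi(s_i),s_{-i})-u(s)\big]\le\eps .
\end{equation}
A \emph{normal-form} $\eps$-correlated equilibrium satisfies them for $u=u_i$ and all maps $\psi:S_i\to S_i$. A \emph{forgiving} one (H.~Zhang 2022) satisfies them for each $u=u_I$ and a smaller class of maps. These maps leave $s_i$ unchanged unless it makes a given list of recommendations at $I$ and its ancestors. In that case they choose each action from $I$ on as a function of the recommendations seen so far.

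\begin{prop}
The play of an $\eps$-equilibrium of any device is both a normal-form and a forgiving $\eps$-correlated equilibrium.
\end{prop}
\begin{proof}
Given $\sigma_i$, the strategy $\psi(s_i)$ is independent of $s_{-i}$, so it earns at most $\max_{s_i'}u(s_i',q(\sigma_i))$. Hence \eqref{eq:ce} holds for all $u\in\U_i$ and all $\psi$.
\end{proof}

\subsection{Why Time Averages Are Weaker}

Suppose two players of rock-paper-scissors run through the nine action pairs in a fixed order. Their time average converges to a correlated equilibrium, although every move is predictable and someone has a large profitable deviation every day. We ask instead that the response profile in force on a given day be an $\eps$-equilibrium. Signals will be drawn afresh each day, so knowledge of the entire past does not help a deviator.

\section{Responsive Learners}\label{sec:learners}

A \emph{learner} for player $i$ has a countable set of states. In each round it draws a random seed from a distribution that depends on its state. The seed determines $s_i$. The next state is a function of the current state, the seed and $s_{-i}$. A learner may ignore most of $s_{-i}$, which models limited feedback.

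An \emph{environment} is a process $s_{-i}^1,s_{-i}^2,\dots$ with a filtration $(\mathcal G_j)$, where $\mathcal G_j$ includes everything before round $j$. Given $\mathcal G_j$, the seed has its prescribed law and is independent of $s_{-i}^j$. We write $q_j$ for the conditional law of $s^j_{-i}$. The \emph{regret} in round $j$, for $u\in\U_i$ and $s_i^*\in S_i$, is $u(s_i^*,s^j_{-i})-u(s^j)$.

\begin{definition}[Responsive learner]\label{def:resp}
A learner is \emph{$(k,\delta,C)$-responsive} if there is a map $\phi$ from $S_{-i}$ to a Euclidean unit ball with the following property. From every starting state, in every environment, and for all $u\in\U_i$, $s_i^*\in S_i$ and distributions $q$ on $S_{-i}$,
\[
\E\sum_{j=1}^k\big(u(s_i^*,s^j_{-i})-u(s^j)\big)\le\delta k+C\,\E\sum_{j=1}^k\|\phi(q_j)-\phi(q)\|.
\]
\end{definition}

Thus the learner has to do well only when its environment is nearly stationary. We give three families of examples. Throughout, $1/\gamma$ is a positive integer.

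\subsection{Counterfactual Regret Minimization}

\begin{lemma}\label{lem:restart}
Suppose that an algorithm has expected total regret at most $2\gamma\ell$ over its first $j$ rounds, for all $j\le\ell$, all $u$ and $s_i^*$, and every environment. Restarted every $\ell$ rounds, it is $(\ell/\gamma,3\gamma,0)$-responsive.
\end{lemma}
\begin{proof}
Any $k=\ell/\gamma$ consecutive rounds consist of fewer than $\ell$ rounds before a restart, followed by at most $1/\gamma$ initial parts of runs. Their expected regret is at most $\ell+2\ell=3\gamma k$.
\end{proof}

The next learner is a simple variant of the sampled counterfactual regret minimization (CFR) of Lanctot et al.\ (2009).

\begin{prop}\label{prop:cfr}
There is an $(X^4/\gamma^5,3\gamma,0)$-responsive learner that observes only the player's own infosets on the path of play and her own payoff.
\end{prop}
\begin{proof}
Let $\xi$ be a sequence of player $i$. By perfect recall, at most one leaf is consistent with $s_{-i}$ and has $\xi$ as her last move. Let $g_\xi(s_{-i})$ be her payoff at that leaf, or $0$ if there is none. If she plays toward $\xi$, she observes $g_\xi$: it is her payoff if her last move turns out to be $\xi$, and $0$ otherwise.

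Every $u\in\U_i$ is linear in the vector $g$, and we write it as $u[y,g]$ for a strategy $y$. Feed CFR nonnegative vectors $g^1,g^2,\dots$ whose entries sum to at most $H$. Its strategies $y^1,y^2,\dots$ satisfy
\[
\sum_{j'\le j}\big(u[s_i^*,g^{j'}]-u[y^{j'},g^{j'}]\big)\le HX\sqrt j
\]
for all $u\in\U_i$ and $s_i^*$. Indeed, this regret is at most the sum of the positive local regrets, and regret matching keeps the local regret at an infoset with $A$ actions below $H\sqrt{Aj}$ (Zinkevich et al.\ 2008).

Our learner explores with probability $\gamma$. It then picks one of the player's $X_i\le X$ sequences $\xi$ uniformly, plays toward it, and feeds CFR the vector with $X_ig_\xi/\gamma$ in position $\xi$ and zeros elsewhere. Otherwise it plays $y^j$ and feeds CFR the zero vector. The vector fed is an unbiased estimate of $g(s^j_{-i})$, with $H=X/\gamma$. For $\ell=X^4/\gamma^4$, the expected regret of the first $j\le\ell$ rounds is at most $X^2\sqrt\ell/\gamma+\gamma\ell=2\gamma\ell$. Now apply Lemma~\ref{lem:restart}.
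\end{proof}

\subsection{Fictitious Play with Bounded Memory}

This learner remembers the last $\ell$ profiles $s_{-i}$ and best responds to their empirical distribution. It does so by backward induction over its own infosets, which maximizes all $u\in\U_i$ at once.

\begin{prop}\label{prop:fp}
If $\ell\ge\ln(2m)/\gamma^2$, this learner is $(\ell/\gamma,3\gamma,4\sqrt{mX})$-responsive.
\end{prop}
\begin{proof}
Let $\phi(s_{-i})$ list the numbers $u(s_i,s_{-i})/\sqrt{mX}$ over $u\in\U_i$ and $s_i\in S_i$. For a signed measure $p$, put $\|p\|_u=\max_{s_i}|u(s_i,p)|$, so that $\|p\|_u\le\sqrt{mX}\|\phi(p)\|$. Let $k=\ell/\gamma$. The first $\ell$ rounds cost at most $\gamma k$.

In a round $j>\ell$, let $\hat q_j$ be the empirical distribution in memory and let $\bar q_j$ be the average of $q_{j-\ell},\dots,q_{j-1}$. The conditional expected regret is at most
\[
2\|q_j-\hat q_j\|_u\le2\|q_j-q\|_u+2\|q-\bar q_j\|_u+2\|\bar q_j-\hat q_j\|_u .
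\]
By \eqref{eq:max}, the last term has expectation at most $2\gamma$. Summed over $j$, the first two terms give at most $4\sum_{j\le k}\|q_j-q\|_u$.
\end{proof}

\subsection{Learners for Stationary Environments}

\begin{prop}\label{prop:iid}
Suppose that, from every state and for all $u$ and $s_i^*$, a learner has expected regret at most $\delta k$ over $k$ rounds whenever the $s^j_{-i}$ are fresh independent draws from one distribution. Then it is $(k,\delta,k\sqrt{|S_{-i}|})$-responsive.
\end{prop}
\begin{proof}
Let $\phi(s_{-i})$ be the indicator vector of $s_{-i}$. Couple the environment, round by round, with independent draws from $q$, using the same seeds while the two runs agree. The runs ever differ with probability at most
\[
\E\sum_{j\le k}\TV(q_j,q)\le\tfrac12\sqrt{|S_{-i}|}\;\E\sum_{j\le k}\|\phi(q_j)-\phi(q)\|.
\]
When they differ, their total regrets differ by at most $2k$.
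\end{proof}

\section{Main Procedure}

\subsection{Procedure}

Fix $\eps,\alpha\in(0,1]$, a positive integer $k$ and $C\ge0$. Set
\[
d=\Big\lceil\frac4\eps+\Big(\frac{16C}{\eps}\Big)^2\Big\rceil,\qquad
\frac1\eta=\Big\lceil\frac{160(1+C)}{\eps}\Big\rceil,\qquad
M=\Big\lceil\frac{1+\ln m}{\eta^2}\Big\rceil .
\]
Let $N_d=1$, and for $h=d,d-1,\dots,2$ define the integers
\begin{equation}\label{eq:scales}
L_h=kdM^hN_h/\eta,\qquad W_h=(L_h/\eta)^2,\qquad N_{h-1}=nW_h^2/\eta .
\end{equation}
Both $N_h$ and $W_h$ decrease with $h$. Finally, let $Q=\lceil8\eps^{-2}\ln(2nX/\alpha)\rceil$ and $T=\lceil8QW_2\ln(2Q/\alpha)\rceil$.

\paragraph{Nature.} The \emph{basic device} draws a uniform word $\omega\in[M]^d$. Independently for each player $i$, it draws a uniform \emph{level} $h_i\in[d]$ and a uniform \emph{tag} $r_i\in[N_{h_i}]$. Her signal consists of the first $h_i$ letters of $\omega$ and the tag. The \emph{full device} also shows all players one common, independent, uniform symbol from $[Q]$. Signals are drawn independently on days $1,2,\dots$.

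\paragraph{Players.} Each player keeps one copy of her learner for each possible signal. Each day she \emph{calls} the copy belonging to that day's signal. That copy plays one round and updates, and her other copies do nothing. The states at the start of day $t$ define a response profile $x^t$.

\begin{theorem}\label{thm:main}
Let $\delta\in[0,1]$, and suppose that each player's learner is $(k',\delta,C)$-responsive for some $k'\le k$. Under the full device, from any initial states and for every day $t>T$,
\[
\Pr\big[x^t\text{ is a }(\delta+\eps)\text{-equilibrium}\big]\ge1-\alpha .
\]
The device depends only on $n,m,X,k,C,\eps$ and $\alpha$. Both $T$ and the number of signals per player are at most $\Lambda^{2^{O(d)}}$, where $\Lambda=2nk(1+C)\ln(3mX/\alpha)/\eps$.
\end{theorem}

Applying the theorem with $\eps/2$ to Propositions~\ref{prop:cfr} and~\ref{prop:fp}, with $1/\gamma=\lceil6/\eps\rceil$, gives the following.

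\begin{corollary}\label{cor:main}
For each of the following learners there is a device, depending only on $n,X,\eps$ and $\alpha$, under which $x^t$ is an $\eps$-equilibrium with probability at least $1-\alpha$ in every game and on every day $t>T$.
\begin{enumerate}
\item For sampled CFR with restarts, $T\le\big(2nX\ln(3/\alpha)/\eps\big)^{2^{O(1/\eps)}}$. For fixed $\eps$ this is polynomial in the size of the game.
\item For fictitious play with bounded memory, $T$ is polynomial in $n$ and $\ln(3/\alpha)$ for fixed $X$ and $\eps$.
\end{enumerate}
\end{corollary}

By Proposition~\ref{prop:iid}, a suitable device also exists for any learners that handle independent, identically distributed data from every starting state. We do not claim that $x^t$ settles at one profile. It may keep moving among approximate equilibria.

\subsection{Intuition}

Short prefixes come with many possible tags, so their copies are called rarely and learn slowly. Fix a level $h$ and a window of days in which the copies of lower level are practically at rest. The remaining copies split into branches, one for each word of length $h$. Different branches never meet, and each runs on its own random clock. A branch may cycle forever, but its phase becomes random.

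A player who sees only $h-1$ letters faces a mixture of $M$ branches in independent phases. What she faces \emph{today} is therefore close to the \emph{time average} of these branches. A player who sees $h$ letters is inside one branch, and her learner does well against its time average. So level $h$ actually earns about as much as level $h-1$ could earn by best responding. Summing over the levels, these comparisons telescope.

If $C>0$, we must also show that the branches are nearly stationary. A player's belief about her opponents is a bounded martingale in the number of letters she sees. At most levels, then, sibling branches look alike. Branches that are independent and yet look alike cannot fluctuate much.

\subsection{Proof of Convergence}

The main step concerns the basic device.

\begin{prop}\label{prop:basic}
Under the basic device, $\E\gap_u(x^t)\le\delta+3\eps/4$ for every player $i$, every $u\in\U_i$ and every day $t>W_2$.
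\end{prop}

Fix $i$, $u$ and $t$, and let $\phi$ and $k'$ belong to the learner of player $i$. The \emph{history} includes all past words, signals, seeds and moves. For a word $v$ of length at most $d$, let $q_v^\tau$ be the law of $s_{-i}$ on day $\tau$, given the history before that day and that the day's word begins with $v$. Let $x_v^\tau$ be the average over tags $r$ of the responses $x_i^\tau(v,r)$. Write $va$ for $v$ followed by the letter $a$, and $v^-$ for $v$ without its last letter. Three facts follow from the definition of the device.
\begin{enumerate}
\item[(F1)] $q_v^\tau$ is also the law of $s_{-i}$ given the history and $\sigma_i=(v,r)$. This is because the level and tag of player $i$ are independent of the day's word and of the other signals.
\item[(F2)] If $v$ has length less than $d$, then $q_v^\tau=\frac1M\sum_aq_{va}^\tau$.
\item[(F3)] $x_v^\tau$ and $q_v^\tau$ depend only on the states of copies whose word is a prefix or an extension of $v$.
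\end{enumerate}
With $v$ uniform in $[M]^h$ and independent of the history, define
\[
V_h=\E\max_{s_i}u(s_i,q_v^t),\qquad U_h=\E\,u(x_v^t,q_v^t),\qquad D_h=\E\|\phi(q_v^t)-\phi(q_{v^-}^t)\| .
\]
By (F1),
\begin{equation}\label{eq:telescope}
\E\gap_u(x^t)=\frac1d\sum_{h=1}^d(V_h-U_h)\le\frac1d+\frac1d\sum_{h=2}^d(V_{h-1}-U_h).
\end{equation}
By (F2), the vectors $\phi(q_v^t)$ along the prefixes of a uniform word form a martingale in the unit ball. Its expected squared increments sum to at most $1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mart}
\sum_{h=2}^dD_h\le\sqrt d .
\end{equation}

Now fix $h\ge2$, and write $L=L_h$, $W=W_h$ and $t_0=t-W\ge1$. The \emph{frozen process} agrees with the real one before day $t_0$. From that day on, copies of level less than $h$ still play when called, but their states no longer change. We mark its quantities with a tilde.

\begin{lemma}\label{lem:freeze}
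The two processes can be coupled so that, with probability at least $1-\eta$, every $v\in[M]^h$ has $\tilde x_v^t=x_v^t$ and $\TV(\tilde q_v^t,q_v^t)\le\eta$.
\end{lemma}
\begin{proof}
Use the same signals and chance moves in both. A given player receives the same signal of level less than $h$ on two given days with probability at most $1/N_{h-1}$. So, except with probability $nW^2/N_{h-1}=\eta$, no such copy is called twice on days $t_0,\dots,t-1$. Until that happens, every copy that is called is in the same state in both processes, and we give it the same seed.

On this event the states on day $t$ differ only at copies of level less than $h$ that were called in the window. There are at most $nW$ of them. Given that the word begins with $v$, one of them is called on day $t$ with probability at most $nW/N_{h-1}\le\eta$.
\end{proof}

The \emph{branch} at $v\in[M]^h$ consists of all copies, of all players, whose word begins with $v$. Let $Z_v^\tau$ be its joint state at the start of day $\tau$ in the frozen process.

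\begin{lemma}\label{lem:clocks}
Condition on the history before day $t_0$. There are independent random states $Z_v^*$, $v\in[M]^h$, such that:
\begin{enumerate}
\item[(a)] for each $p\in[M]^{h-1}$, the laws of $(Z_{pa}^t)_{a\in[M]}$ and $(Z_{pa}^*)_{a\in[M]}$ are within $\eta$ in total variation;
\item[(b)] for each $v$ and each $\tau$ with $t-L<\tau\le t$, the laws of $Z_v^\tau$ and $Z_v^*$ are within $2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a day whose word begins with $v$, every copy that is called is either frozen or in the branch at $v$. The remaining letters, levels, tags, seeds and chance moves are fresh. So the branch takes one step of a Markov chain whose transition law depends neither on the date nor on the other branches. On all other days it does not move. We may therefore write $Z_v^\tau=\zeta_v(c_v^\tau)$, where $c_v^\tau$ counts the days in $[t_0,\tau)$ whose word begins with $v$. The chains $\zeta_v$ are independent of each other and of the counts.

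Let $Z_v^*=\zeta_v(c_v^*)$, where the $c_v^*$ are fresh independent Poisson variables of mean $\lambda=WM^{-h}$. It suffices to compare the counts. We use the fact that a binomial law with success probability $\pi$ is within $\pi$ of the Poisson law with the same mean (Barbour and Hall 1984).

For (a), the total $\sum_ac_{pa}^t$ is binomial with success probability $M^{1-h}\le\eta$, and it is split uniformly among the $M$ letters. Splitting a Poisson variable of mean $M\lambda$ in this way gives independent Poisson variables of mean $\lambda$.

For (b), the law of $c_v^\tau$ is within $\eta$ of a Poisson law of mean $\lambda'$, where $0\le\lambda-\lambda'\le LM^{-h}$. The relative entropy of this law with respect to that of $c_v^*$ is $\lambda'\ln(\lambda'/\lambda)+\lambda-\lambda'\le(\lambda-\lambda')^2/\lambda$. By Pinsker's inequality, their distance is at most $L/\sqrt W=\eta$.
\end{proof}

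By (F3), given the history before $t_0$, both $\tilde x_v^\tau$ and $\tilde q_v^\tau$ are fixed functions of $Z_v^\tau$. Let $x_v^*$ and $q_v^*$ be the same functions of $Z_v^*$, and put $q_p^*=\frac1M\sum_aq_{pa}^*$. Define $V_{h-1}^*$, $U_h^*$ and $D_h^*$ from these as before. Moving a distribution by $\eta$ in total variation changes $u$ by at most $\eta$ and $\phi$ by at most $2\eta$. Hence Lemmas~\ref{lem:freeze} and~\ref{lem:clocks}(a) give
\begin{equation}\label{eq:star}
|V_{h-1}-V_{h-1}^*|\le3\eta,\qquad|U_h-U_h^*|\le3\eta,\qquad|D_h-D_h^*|\le8\eta .
\end{equation}
Let $\bar q_v$ be the conditional mean of $q_v^*$ given the history before $t_0$, and let $s_v\in S_i$ maximize $u(\cdot,\bar q_v)$. Both are determined by that history. With $v$ uniform in $[M]^h$, put
\[
B_h=\E\,u(s_v,\bar q_v),\qquad\rho_h=\E\|\phi(q_v^*)-\phi(\bar q_v)\| .
\]

\begin{lemma}\label{lem:siblings}
$V_{h-1}\le B_h+4\eta$ and $\rho_h\le4D_h+32\eta$.
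\end{lemma}
\begin{proof}
Condition on the history before $t_0$ and fix $p\in[M]^{h-1}$. We have
\[
\max_{s_i}u(s_i,q_p^*)\le\frac1M\sum_au(s_{pa},\bar q_{pa})+\max_{s_i}\frac1M\sum_a\big(u(s_i,q_{pa}^*)-u(s_i,\bar q_{pa})\big).
\]
The $q_{pa}^*$ are independent, so by \eqref{eq:max} the last term has mean at most $\eta$. Thus $V_{h-1}^*\le B_h+\eta$.

Next fix $a$, and let $Y=\phi(q_{pa}^*)$ and $\Delta=Y-\phi(q_p^*)$. Independence gives $\E[\Delta-\E\Delta\mid Y]=(1-1/M)(Y-\E Y)$. By Jensen's inequality and $M\ge2$,
\[
\tfrac12\E\|Y-\E Y\|\le\E\|\Delta-\E\Delta\|\le2\E\|\Delta\| .
\]
Thus $\rho_h\le4D_h^*$. Both claims now follow from \eqref{eq:star}.
\end{proof}

The next lemma is the only place where we use responsiveness.

\begin{lemma}\label{lem:learn}
$B_h\le U_h+\delta+C\rho_h+6(1+C)\eta+3\eta$.
\end{lemma}
\begin{proof}
Let the frozen process run forever. Fix the copy of player $i$ with signal $(v,r)$, where $v\in[M]^h$. When it is called on a day $\tau\ge t_0$, give it the \emph{score}
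\[
u(s_v,s_{-i}^\tau)-u(s^\tau)-\delta-C\|\phi(\tilde q_v^\tau)-\phi(\bar q_v)\| ,
\]
which is at least $-2(1+C)$.

Divide its calls after day $t-L$ into consecutive blocks of $k'$ calls. Within a block, let $\mathcal G_j$ consist of the date of the $j$th call and the history before that date. By (F1), the copy faces an environment in which $q_j$ is the value of $\tilde q_v$ on that date. Apply Definition~\ref{def:resp} with $s_i^*=s_v$ and $q=\bar q_v$. It shows that the block's total score has nonpositive mean given $\mathcal G_1$. Whether the block starts by day $t$ is determined by $\mathcal G_1$. So the blocks that start by day $t$ have nonpositive expected total score. They contain fewer than $k$ calls after day $t$. The expected score of this copy on days $t-L+1,\dots,t$ is therefore at most $2(1+C)k$.

Define
\[
f_v(Z_v^\tau)=u(s_v,\tilde q_v^\tau)-u(\tilde x_v^\tau,\tilde q_v^\tau)-\delta-C\|\phi(\tilde q_v^\tau)-\phi(\bar q_v)\| .
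\]
Player $i$ has $M^hN_h$ copies of level $h$, and each is called with probability $1/(dM^hN_h)$. Their combined expected score on day $\tau$ is thus $\frac1d\E f_v(Z_v^\tau)$, with $v$ uniform. Summing the bound above over these copies,
\[
\frac1L\sum_{\tau=t-L+1}^t\E f_v(Z_v^\tau)\le\frac{2(1+C)kdM^hN_h}{L}=2(1+C)\eta .
\]
The values of $f_v$ lie in an interval of length $2(1+C)$, so Lemma~\ref{lem:clocks}(b) gives $\E f_v(Z_v^*)\le6(1+C)\eta$. Finally, $\E f_v(Z_v^*)=B_h-U_h^*-\delta-C\rho_h$, and $U_h^*\le U_h+3\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
By Lemmas~\ref{lem:siblings} and~\ref{lem:learn}, for every $h\ge2$,
\[
V_{h-1}-U_h\le\delta+4CD_h+(13+38C)\eta\le\delta+4CD_h+\eps/4 .
\]
By \eqref{eq:telescope} and \eqref{eq:mart}, the expected gap is at most $1/d+\delta+4C/\sqrt d+\eps/4\le\delta+3\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
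Before day $t$, each common symbol appears $\mu\ge8W_2\ln(2Q/\alpha)\ge2W_2$ times in expectation. By the Chernoff bound, all of them appear at least $W_2$ times, except with probability $Qe^{-\mu/8}\le\alpha/2$. Condition on such a sequence of common symbols.

The copies belonging to different symbols evolve independently, each family as under the basic device. The gap of $x^t$ is the average of the $Q$ gaps of these families. They lie in $[0,1]$, and each has mean at most $\delta+3\eps/4$ by Proposition~\ref{prop:basic}. By Hoeffding's inequality, their average exceeds $\delta+\eps$ with probability at most $e^{-Q\eps^2/8}\le\alpha/(2nX)$. A union bound over the at most $nX$ functions $u$ proves the first claim.

For the size bounds, let $R=nkdM^d/\eta^3\le\Lambda^{O(d)}$. By \eqref{eq:scales}, $N_{h-1}\le R^4N_h^4$, and so $R^2N_{h-1}\le(R^2N_h)^4$. Hence $W_2\le N_1\le R^{4^d}$. Each player has at most $QdM^dN_1$ signals, and both $Q$ and $\ln(2Q/\alpha)$ are at most $\Lambda^{O(1)}$.
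\end{proof}

\subsection{Memory Usage}

A player stores one learner state per signal and performs one learner update per day. In part~1 of Corollary~\ref{cor:main}, for fixed $\eps$ and $\alpha$, her memory and daily work are polynomial in $n$ and $X$. Each signal is then only $O(\log(nX))$ bits long.

\section{Limits of Fixed Devices}\label{sec:limits}

We now consider normal-form games and ask which features of Theorem~\ref{thm:main} are necessary.

\subsection{Public Signals}

If everyone sees the same weather, no polynomial bound is possible.

\begin{prop}
There is $\eps_0>0$ with the following property. Suppose all players receive the same signal, and an uncoupled procedure is at an $\eps_0$-equilibrium on day $t$ with probability at least $0.9$ in every $n$-player game with two actions per player. Then $t\ge2^{\Omega(n)}$.
\end{prop}
\begin{proof}
Babichenko and Rubinstein (2017) prove the following for some constant $\eps_1>0$. Any randomized protocol that finds a mixed profile in which all but an $\eps_1$ fraction of the players are $\eps_1$-best responding needs $2^{\Omega(n)}$ bits of communication in these games.

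Take $\eps_0=\eps_1^2/20$. Simulate the procedure with shared randomness and $n$ bits per day, then draw one more signal. Given an $\eps_0$-equilibrium, Markov's inequality shows that with probability at least $0.9$ the responses to this signal leave an average gain from deviating of at most $\eps_1^2/2$. All but an $\eps_1$ fraction of the players are then $\eps_1/2$-best responding. Announcing these responses to precision $\eps_1/(4n)$ takes $O(n\log n)$ bits and solves the problem.
\end{proof}

\subsection{Dependence on the Accuracy}

A \emph{query} is a pure profile $s$. Its answer is the list of functions $u_i(\cdot,s_{-i})$ for all players. A day of play reveals no more about the payoffs than one query does.

\begin{theorem}\label{thm:lower}
Let $b$ and $K$ be positive integers and let $n\ge2^{29}b^6\ln(2n^2K)$. For every $n$-player device with at most $K$ signals per player, there is a distribution over games with $64b+1$ actions per player such that any algorithm making fewer than $2^b$ queries outputs a $2^{-13}b^{-2}$-equilibrium of the device with probability at most $1/20$.
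\end{theorem}

Take $K=2^b$, $n=\Theta(b^7)$ and $\eps=2^{-13}b^{-2}$. Then every fixed device needs $2^{\Omega(1/\sqrt\eps)}$ signals or $2^{\Omega(1/\sqrt\eps)}$ days, if players learn their payoffs by playing. In the same games, swap regret minimization brings the time average to an $\eps$-correlated equilibrium in $\operatorname{poly}(1/\eps)$ days (Blum and Mansour 2007).

The proof groups the players into teams that all process information in nearly the same way. An imitation game, as in Babichenko (2016), then forces the team averages to form something like an approximate fixed set in the sense of Anagnostides et al.\ (2026). We hide its location using random codewords, as in the swap regret lower bound of Daskalakis et al.\ (2024), and the dyadic decomposition used in quantile sketches (Cormode and Muthukrishnan 2005).

Set $\theta=1/(32b)$, $D=16b/\theta^2$, $G=2bD$ and $r=\lfloor n/G\rfloor$. The accuracy in the theorem is $\theta^2/8$, and the hypothesis gives $r>8\theta^{-2}\ln(2n^2K)$. On the space $L^2$ of functions of the signal profile, let $P_i$ be conditional expectation given $\sigma_i$. Let $P$ be the average of $P_1,\dots,P_{rG}$.

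\begin{lemma}\label{lem:teams}
Players $1,\dots,rG$ can be split into $G$ teams of size $r$ so that, in each team, the average of the $P_i$ is within $\theta$ of $P$ in operator norm.
\end{lemma}
\begin{proof}
Form $r$ groups of $G$ players. Match each group to the teams by an independent uniform bijection. The average in a given team is then an average of $r$ independent orthogonal projections, and its mean is $P$. All the $P_i$ act on the sum of their ranges, which has dimension at most $nK$, and vanish on its orthogonal complement.

The matrix Hoeffding inequality (Tropp 2012, Theorem 1.3) says that an average of $r$ independent centered self-adjoint matrices of norm at most $1$ and dimension $N$ has norm at least $\theta$ with probability at most $2Ne^{-r\theta^2/8}$. So some team fails with probability at most $2n^2Ke^{-r\theta^2/8}<1$.
\end{proof}

\paragraph{The game.} Index the teams by $(\kappa,l,c)\in\{1,2\}\times[b]\times[D]$, and call $\kappa$ the \emph{side}. Actions are the multiples of $\theta$ in $[-1,1]$. Let $a_l^\kappa\in[-1,1]^D$ list the average actions of the teams $(\kappa,l,\cdot)$. On $\mathbb R^D$ we use the inner product $\langle y,z\rangle=\frac1D\sum_cy_cz_c$ and its norm.

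For each $l\in[b]$, divide $\{0,\dots,2^b-1\}$ into $2^l$ equal \emph{intervals of depth $l$}. Give each interval $w$ an independent uniform codeword $y_w\in\{\pm1\}^D$. For $p<2^b$, let $Y_l(p)$ be the codeword of the interval of depth $l$ containing $p$, and let $Y_l(2^b)=0$. An interval $w$ of depth $l$ is \emph{heavy} for side $\kappa$ if $\langle a_l^\kappa,y_w\rangle>\theta$. The \emph{pointer} of side $\kappa$ is
\[
\pi_\kappa=\max\big(\{0\}\cup\{1+\min w:\ w\text{ is heavy for side }\kappa\}\big)\in\{0,\dots,2^b\}.
\]
A player $i$ in team $(\kappa,l,c)$ receives $1-\frac14\big(s_i-Y_l(\pi_{3-\kappa})_c\big)^2$. Players outside the teams receive $0$.

\begin{lemma}\label{lem:end}
Suppose $\langle y_w,y_{w'}\rangle\ge-\theta$ for all intervals $w,w'$. In the play of any $\theta^2/8$-equilibrium, some pointer equals $2^b$ with probability at least $1/4$.
\end{lemma}
\begin{proof}
Fix a team $(1,l,c)$ and let $f(\sigma)=\E[Y_l(\pi_2)_c\mid\sigma]$. A member $i$ has no influence on $\pi_2$, and she has an action within $\theta/2$ of $P_if$. Her gap is therefore at least $\frac14\big(\E(s_i-P_if)^2-\theta^2/4\big)$, which gives $\E(s_i-P_if)^2\le\theta^2$. By Lemma~\ref{lem:teams} and $|f|\le1$, the team's average action is within $2\theta$ of $Pf$ in $L^2$.

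Given a play $(\sigma,s)$, generate a second play $(\sigma',s')$ as follows. Pick $i\in[rG]$ uniformly, draw $\sigma'$ from the device conditional on $\sigma_i'=\sigma_i$, and draw fresh responses $s'$. Exchanging the two plays preserves their joint law. Let $\pi_1',\pi_2'$ be the pointers of $s'$. Since $\E[Y_l(\pi_2')_c\mid\sigma,s]=(Pf)(\sigma)$, the vector
\[
e_l=a_l^1-\E[Y_l(\pi_2')\mid\sigma,s]
\]
satisfies $\E\|e_l\|\le2\theta$.

For $w$ of depth $l$ and any $p\le2^b$, we have $\langle Y_l(p),y_w\rangle\ge\mathbf 1[p\in w]-\theta$. So if $w$ is not heavy for side $1$ in $s$, then
\[
\Pr[\pi_2'\in w\mid\sigma,s]\le\theta+\langle a_l^1-e_l,y_w\rangle\le2\theta+\|e_l\| .
\]
The set $\{\pi_1,\dots,2^b-1\}$ is a union of at most two intervals of each depth, and none of them is heavy for side $1$. Hence
\[
\Pr[\pi_1\le\pi_2'<2^b]\le2b\cdot4\theta=1/4 .
\]
Exchanging the sides and the two plays gives $\Pr[\pi_2'\le\pi_1<2^b]\le1/4$. So with probability at least $1/2$, one of $\pi_1$ and $\pi_2'$ equals $2^b$. As $\pi_2'$ has the law of $\pi_2$, the lemma follows.
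\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For any fixed $a\in[-1,1]^D$, Hoeffding's inequality gives $\Pr[\langle a,y_w\rangle>\theta]\le e^{-D\theta^2/2}=e^{-8b}$. Let $\beta=2^{2b+2}e^{-8b}<1/100$. There are fewer than $2^{b+1}$ intervals, so the hypothesis of Lemma~\ref{lem:end} fails with probability at most $\beta$.

We may assume that the algorithm makes queries numbered $0,\dots,2^b-2$. Draw one play from its output and treat it as query $2^b-1$. Consider a modified oracle that computes the pointers of query $j$ using only intervals with $\min w<j$. These pointers are at most $j$, so the answer uses only codewords with $\min w\le j$. Under this oracle, query $j$ is therefore independent of the codewords with $\min w\ge j$. By a union bound over queries, sides and intervals, no such interval is heavy in query $j$, for any $j$, except with probability $\beta$.

Outside that exceptional event, the true and modified runs coincide, and the pointers of the final play are less than $2^b$. If the algorithm succeeds with probability $p$, Lemma~\ref{lem:end} thus gives $(p-\beta)/4\le\beta$. Hence $p\le5\beta<1/20$.
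\end{proof}

\subsection{A Faster Variation}

The bound in part~1 of Corollary~\ref{cor:main} is doubly exponential in $1/\eps$. If players may use the structure of the signals, a single exponential suffices. The following construction is the algorithm of Dagan et al.\ (2024) and Peng and Rubinstein (2024), read as a response profile.

\begin{prop}
There is a device with $\ln(2n)\,(\ln(3m)/\eps)^{O(1/\eps)}$ signals per player for which, in every game with $n$ players and at most $m$ actions each, a number of queries of the same order suffices to find a $4\eps$-equilibrium with probability $0.9$.
\end{prop}
\begin{proof}
Use the basic device without tags, with $d=\lceil1/\eps\rceil$ and $M=\lceil(1+\ln m)/\eps^2\rceil$. Visit the words in depth-first order. On entering $pa$, each player fixes her response to $pa$ by running multiplicative weights on the plays recorded for $p1,\dots,p(a-1)$. On leaving $pa$, all responses used when the word begins with $pa$ are fixed. We then query and record one play drawn conditional on that event.

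Multiplicative weights has average regret at most $\eps$ over the $M$ children of $p$. By \eqref{eq:max}, replacing the laws $q_{pa}$ by the recorded plays costs at most another $\eps$ in expectation. So $V_{h-1}\le U_h+2\eps$, and by \eqref{eq:telescope} each player's expected gap is at most $3\eps$. Repeat the construction independently for $O(\eps^{-2}\ln(2n))$ common symbols and apply Hoeffding's inequality.
\end{proof}

Together with Theorem~\ref{thm:lower}, this places the cost of fixing the device in advance between $2^{\Omega(1/\sqrt\eps)}$ and $2^{O(\eps^{-1}\log(1/\eps))}$ for games with $\operatorname{poly}(1/\eps)$ players and actions. We do not know whether players who treat their signals as mere labels can also achieve a single exponential.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anagnostides, I., C. Daskalakis, G. Farina, N. Golowich, T. Sandholm and B. H. Zhang. 2026. Fixed sets and the hardness of computing correlated equilibria. arXiv:2610.28141.
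\item Arifovic, J., J. F. Boitnott and J. Duffy. 2019. Learning correlated equilibria: an evolutionary approach. \emph{Journal of Economic Behavior and Organization} 157.
\item Aumann, R. J. 1974. Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics} 1.
\item Babichenko, Y. 2016. Query complexity of approximate Nash equilibria. \emph{Journal of the ACM} 63.
\item Babichenko, Y. and A. Rubinstein. 2017. Communication complexity of approximate Nash equilibria. \emph{STOC}. arXiv:1608.06580.
\item Barbour, A. D. and P. Hall. 1984. On the rate of Poisson convergence. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 95.
\item Blum, A. and Y. Mansour. 2007. From external to internal regret. \emph{Journal of Machine Learning Research} 8.
\item Celli, A., A. Marchesi, G. Farina and N. Gatti. 2020. No-regret learning dynamics for extensive-form correlated equilibrium. \emph{NeurIPS}.
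\item Cigler, L. and B. Faltings. 2013. Decentralized anti-coordination through multi-agent learning. \emph{Journal of Artificial Intelligence Research} 47.
\item Cormode, G. and S. Muthukrishnan. 2005. An improved data stream summary: the count-min sketch and its applications. \emph{Journal of Algorithms} 55.
\item Dagan, Y., C. Daskalakis, M. Fishelson and N. Golowich. 2024. From external to swap regret 2.0: an efficient reduction for large action spaces. \emph{STOC}.
\item Daskalakis, C., G. Farina, N. Golowich, T. Sandholm and B. H. Zhang. 2024. A lower bound on swap regret in extensive-form games. arXiv preprint.
\item Drucker, A. 2013. High-confidence predictions under adversarial uncertainty. \emph{ACM Transactions on Computation Theory} 5.
\item Forges, F. 1990. Universal mechanisms. \emph{Econometrica} 58.
\item Foster, D. P. and R. V. Vohra. 1997. Calibrated learning and correlated equilibrium. \emph{Games and Economic Behavior} 21.
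\item Foster, D. P. and H. P. Young. 2006. Regret testing: learning to play Nash equilibrium without knowing you have an opponent. \emph{Theoretical Economics} 1.
\item Fudenberg, D. and D. K. Levine. 1999. Conditional universal consistency. \emph{Games and Economic Behavior} 29.
\item Germano, F. and G. Lugosi. 2007. Global Nash convergence of Foster and Young's regret testing. \emph{Games and Economic Behavior} 60.
\item Hart, S. and A. Mas-Colell. 2000. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica} 68.
\item Koch, L. 2008. Evolution and correlated equilibrium. Bonn Econ Discussion Paper 14/2008.
\item Lanctot, M., K. Waugh, M. Zinkevich and M. Bowling. 2009. Monte Carlo sampling for regret minimization in extensive games. \emph{NeurIPS}.
\item Lenzo, J. and T. Sarver. 2006. Correlated equilibrium in evolutionary models with subpopulations. \emph{Games and Economic Behavior} 56.
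\item Leslie, D. S. and E. J. Collins. 2003. Convergent multiple-timescales reinforcement learning algorithms in normal form games. \emph{Annals of Applied Probability} 13.
\item Morrill, D., R. D'Orazio, M. Lanctot, J. R. Wright, M. Bowling and A. Greenwald. 2021. Efficient deviation types and learning for hindsight rationality in extensive-form games. \emph{ICML}.
\item Peng, B. and A. Rubinstein. 2024. Fast swap regret minimization and applications to approximate correlated equilibria. \emph{STOC}.
\item Tropp, J. A. 2012. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics} 12.
\item Zhang, B. H. and T. Sandholm. 2024. On the outcome equivalence of extensive-form and behavioral correlated equilibria. \emph{AAAI}. arXiv:2402.05245.
\item Zhang, H. 2022. A simple adaptive procedure converging to forgiving correlated equilibria. arXiv preprint.
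\item Zinkevich, M., M. Johanson, M. Bowling and C. Piccione. 2008. Regret minimization in games with incomplete information. \emph{Advances in Neural Information Processing Systems} 20.
\end{list}

\end{document}
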